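\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\subgp}[1]{\langle{#1}\rangle}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\baselineskip=17pt

\title{The Erd\H{o}s--Heilbronn inequality in arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite subset of an arbitrary group $G$, and let $A\circ A$ be the set of products of two distinct elements of $A$. We prove that
$$|A\circ A|\ge \min (p(G)-1,\,2|A|-3),$$
where $p(G)$ is the least order of a non-identity element of $G$. In contrast with abelian groups and with finite groups, $p(G)-1$ cannot be replaced by $p(G)$.

For $G$ torsion-free and $|A|\ge 5$, we prove that $|A\circ A|=2|A|-3$ if and only if $A=\{a,aq,\dots ,aq^{|A|-1}\}$ with $aq=qa$.
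\end{abstract}

\maketitle

\section{Introduction}

The {\em restricted product} of two finite subsets $A,B$ of a group $G$ is
$$A\circ B=\{ab \ : \ a\in A,\ b\in B,\ a\neq b\}.$$
We write $p(G)$ for the least order of a non-identity element of $G$, with $p(G)=\infty$ if $G$ is torsion-free.

Erd\H{o}s and Heilbronn conjectured that $|A\circ A|\ge \min (p,2|A|-3)$ in a group of prime order $p$, see \cite{eg}. This was proved by Dias da Silva and Hamidoune \cite{dsh}, and again by Alon, Nathanson and Ruzsa \cite{anr}. K\'arolyi \cite{kdirect} obtained the bound $\min (p(G),2|A|-3)$ for all abelian groups, and Balister and Wheeler \cite{bw} obtained it for all finite groups. The extremal sets were described by K\'arolyi \cite{kinverse} for abelian groups, and by Du and Pan \cite{dupan} for finite groups.

The unrestricted inequality of Cauchy and Davenport has long been known in every group, by the work of Kemperman \cite{kemperman} and Olson \cite{olson}. The proofs of the restricted one depend on abelian quotients, which the Feit--Thompson Theorem supplies in the finite case. To our knowledge, the problem has remained open for infinite non-abelian groups, even torsion-free ones. The estimates of B\"or\"oczky, P\'alfy and Serra \cite{bps} for torsion-free groups do not reach it, since a counterexample could have $|A^2|$ as large as $3|A|-4$.

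We settle the problem for all groups and for sets of every size. Theorem \ref{main} reads as follows:

If $A\subset B$ are non-empty finite subsets of a group $G$, then
$$|A\circ B|\ge \min (p(G)-1,\,|A|+|B|-3).$$
In particular, $|A\circ A|\ge 2|A|-3$ in every torsion-free group.

Theorem \ref{inverse} describes the case of equality:

A subset $A$ of a torsion-free group with $|A|=k\ge 5$ satisfies $|A\circ A|=2k-3$ if and only if $A=\{a,aq,\dots ,aq^{k-1}\}$ for two commuting elements $a,q$.

Two examples show what changes in infinite groups. Let $N$ be cyclic of odd prime order $p$ and let $G=N\rtimes \subgp{t}$, where $t$ has infinite order and inverts $N$. Then $p(G)=p$, and $A=Nt$ satisfies $|A\circ A|=p-1<\min (p,2|A|-3)$. So the term $p(G)-1$ is best possible. Next let $G=\Z^2\rtimes \subgp{z}$, where $z$ has infinite order and exchanges the basis elements $x,y$. This group is torsion-free, and the non-commutative set $A=\{x,y,z\}$ satisfies $|A\circ A|=3=2|A|-3$.

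The theorem of Balister and Wheeler does not require $A\subset B$. We have not removed this hypothesis for infinite groups. For arbitrary pairs we prove the same bound for $(A\circ B)\cup (B\circ A)$.

The main step is Theorem \ref{growth}. It states that if $X\subset B$ has at least two elements, and if $|X\circ B|-|X|$ is smaller for $X$ than for each of its non-empty proper subsets, then $XX^{-1}$ generates a virtually abelian group of rank at most $2$. This brings the problem within reach of the finite case.

The choice of $X$ follows that of the atoms in Hamidoune's isoperimetric method \cite{hejc}, from which we also take the comparison of a minimizing set with its translates by submodularity. We apply this comparison to a ratio, as Petridis does in \cite{petridis}. Instead of a single submodular function, we use an infinite sequence of translation-invariant matroids, each built from the preceding one. They yield large sets with small boundary, and Gromov's Theorem then applies.

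\section{Preliminaries}

We shall use four known results. The first is the Cauchy--Davenport inequality for groups.

\begin{theorem}[\cite{kemperman,olson}]\label{cd}
Non-empty finite subsets $S,T$ of a group $G$ satisfy $|ST|\ge \min (p(G),|S|+|T|-1)$.
\end{theorem}

\begin{theorem}[Balister and Wheeler \cite{bw}]\label{finite}
Let $\theta$ be an automorphism of a finite group $N$ and let $S,T$ be non-empty subsets of $N$. Then
$$|\{s\theta (t) : s\in S,\ t\in T,\ s\neq t\}|\ge \min (p(N)-1,\,|S|+|T|-3).$$
\end{theorem}

\begin{theorem}[see \cite{kinverse}]\label{abelian}
A finite subset $A$ of a torsion-free abelian group with $|A|\ge 5$ and $|A\circ A|=2|A|-3$ is a progression.
\end{theorem}

\begin{theorem}\label{gromov}
Let $S$ be a finite symmetric generating subset of a group $H$, with $1\in S$. Suppose that there is a constant $M$ such that $|S^j|\le Mj^2$ for infinitely many $j$. Then $H$ has a subgroup of finite index isomorphic to $\Z^d$, with $d\le 2$.
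\end{theorem}

Here $H$ is virtually nilpotent by Gromov's Theorem \cite{gromov}, in the form due to van den Dries and Wilkie \cite{ddw}. The rest follows from the formula of Bass \cite{bass} for the degree of growth.

\begin{lemma}\label{flat}
Let $K$ be a group with no element of order $2$ or $3$, having a subgroup of finite index isomorphic to $\Z^d$, with $d\le 2$. Then the elements of finite order form a finite normal subgroup $N$, and $K/N$ is trivial, $\Z$, $\Z^2$ or the Klein bottle group. In particular, $K/N$ has a left-invariant total order.
\end{lemma}

\begin{proof}
Choose a normal subgroup $\Lambda \cong \Z^d$ of finite index, and let $Z$ be its centralizer. The centre of $Z$ has finite index, so $[Z,Z]$ is finite by Schur's Theorem. Since $Z$ is finitely generated, its elements of finite order form a finite subgroup $N$.

A finite order in $GL_d(\Z)$ divides $12$, while a finite order in $K$ is prime to $6$. Hence every element of finite order in $K$ centralizes $\Lambda$ and lies in $N$. Therefore $N$ is normal, and $K/N$ is torsion-free and virtually $\Z^d$. It is thus a Bieberbach group of dimension at most $2$, and these are the four groups listed. The last two are extensions of $\Z$ by $\Z$, and may be ordered lexicographically.
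\end{proof}

We next collect what we need about matroids. A function $f$ on the finite subsets of a set $E$ is {\em submodular} if
$$f(U\cup V)+f(U\cap V)\le f(U)+f(V).$$
If $f$ is also non-decreasing, then $f(U\cup \{u\})=f(U)$ implies $f(V\cup \{u\})=f(V)$ for all $V\supset U$.

A {\em rank function} is an integer-valued non-decreasing submodular function $r$ with $0\le r(U)\le |U|$. A set $I$ is {\em independent} if $r(I)=|I|$, and a {\em circuit} is a minimal set which is not independent. A {\em separation} of $U$ is a partition into two non-empty sets $P,Q$ with $r(U)=r(P)+r(Q)$. A non-empty set with no separation is {\em connected}.

If $P,Q$ is a separation of $U$, then the union of a basis of $P$ and a basis of $Q$ is independent. Hence $r(V)=r(V\cap P)+r(V\cap Q)$ for all $V\subset U$, and every connected subset of $U$ lies in $P$ or in $Q$. It follows that the union of two intersecting connected sets is connected. Circuits are clearly connected.

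The following construction is classical \cite{edmonds}. We give the proof because we need its last assertion.

\begin{lemma}\label{induced}
Let $f$ be an integer-valued non-decreasing submodular function, with $f\ge 1$ on singletons. The finite sets $I$ such that $|J|\le f(J)$ for all non-empty $J\subset I$ are the independent sets of a rank function $r$. Moreover $r(U)=f(U)$ for every connected set $U$ with $|U|\ge 2$.
\end{lemma}

\begin{proof}
Call such sets independent, and let $I$ be an inclusion-maximal independent subset of a finite set $U$. Call a non-empty set $J\subset I$ tight if $f(J)=|J|$. If two tight sets $J,J'$ meet, then
$$f(J\cup J')\le |J|+|J'|-f(J\cap J')\le |J\cup J'|,$$
so their union is tight. Thus the maximal tight sets $J_1,\dots ,J_t$ are disjoint.

Take $u\in U\setminus I$. By maximality, some $J\subset I$ has $f(J\cup \{u\})\le |J|$, and $J\neq \emptyset$ since $f(\{u\})\ge 1$. Then $J$ is tight and $f(J\cup \{u\})=f(J)$. Hence $f(J_i\cup \{u\})=f(J_i)$ for some $i$. Assign $u$ to one such $i$, and let $U_i$ consist of $J_i$ and the elements assigned to $i$. Then $f(U_i)=|J_i|$. The sets $U_1,\dots ,U_t$ and $U_0=I\setminus \bigcup J_i$ partition $U$, and
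$$|I|=|U_0|+f(U_1)+\dots +f(U_t).$$
The right side bounds the size of every independent subset of $U$. So all maximal independent subsets of $U$ have the same size $r(U)$, and we have a matroid.

The singletons of $U_0$ and the sets $U_1,\dots ,U_t$ form a partition of $U$ whose ranks add up to $r(U)$. If $U$ is connected, this partition has only one part. If also $|U|\ge 2$, that part is $U_1$, and $r(U)=f(U)$.
\end{proof}

\section{The subgroup generated by an atom}

Let $B$ be a finite subset of a group $G$. A subset $X\subset B$ is a {\em restricted atom} of $B$ if $|X|\ge 2$ and
\begin{equation}\label{atom}
|X\circ B|-|X|<|Y\circ B|-|Y|\quad \text{for all } Y \text{ with } \emptyset \neq Y\subsetneq X.
\end{equation}
The right side equals $|B|-2$ when $|Y|=1$. So a restricted atom satisfies
\begin{equation}\label{small}
|X\circ B|\le |X|+|B|-3.
\end{equation}

\begin{lemma}\label{exist}
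Let $\emptyset \neq A\subset B$ with $|A\circ B|\le |A|+|B|-3$. Then $A$ contains a restricted atom $X$ of $B$ with $|X\circ B|-|X|\le |A\circ B|-|A|$.
\end{lemma}

\begin{proof}
Among the non-empty subsets of $A$ minimizing $|X\circ B|-|X|$, take one of least size. The minimum is at most $|B|-3$, so this set is not a singleton.
\end{proof}

For the rest of this section, $X$ is a restricted atom of $B$ and $H=\subgp{XX^{-1}}$. A rank function $r$ on $G$ is {\em admissible} if
\begin{itemize}
\item $r(gU)=r(U)$ for all $g\in G$ and all finite $U\subset G$,
\item $r(X\setminus \{x\})=r(X)$ for all $x\in X$.
\end{itemize}

\begin{lemma}\label{start}
There is an admissible rank function $r_0$ such that, for all finite $C\subset G$,
$$r_0(CX)\ge \min \{|DX|-|D| : D \text{ finite},\ C\subset D\subset G\}.$$
\end{lemma}

\begin{proof}
Put $r_0(U)=\min _D(|U\cup DX|-|D|)$, where $D$ runs over all finite subsets of $G$, the empty one included. This function is non-decreasing and invariant under left translations, and $0\le r_0(U)\le |U|$. It is submodular, because $|D\cup E|+|D\cap E|=|D|+|E|$ and
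$$|(U\cup V)\cup (D\cup E)X|+|(U\cap V)\cup (D\cap E)X|\le |U\cup DX|+|V\cup EX|.$$

Let $D$ attain the minimum for $X\setminus \{x\}$. Whether or not $1\in D$, the set $D\cup \{1\}$ shows that $r_0(X)\le r_0(X\setminus \{x\})$. So $r_0$ is admissible. The stated bound follows from $|CX\cup DX|-|D|\ge |(C\cup D)X|-|C\cup D|$.
\end{proof}

The squares omitted from $X\circ B$ add nothing to an admissible rank. This allows us to pass from one admissible rank function to another.

\begin{lemma}\label{step}
For every admissible rank function $r$, there is an admissible rank function $r'$ having $X$ as a circuit, such that
$$r'(U)\ge r(UX)-|B|$$
whenever $|U|\ge 2$ and $U$ is connected for $r'$.
\end{lemma}

\begin{proof}
Let $x\in X$. The set $x(X\setminus \{x\})$ lies in $X\circ B$, and its rank does not change when $x^2$ is added. Since $XB$ is the union of $X\circ B$ and these squares, we have $r(XB)=r(X\circ B)$. For $\emptyset \neq Y\subsetneq X$, we now obtain from (\ref{atom})
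\begin{align*}
r(XB)&\le r(Y\circ B)+|X\circ B|-|Y\circ B|\\
&\le r(YB)+|X|-|Y|-1.
\end{align*}

Put $c=r(XB)-|X|+1$ and $f(U)=r(UB)-c$. By (\ref{small}), $c\le |B|$. The function $f$ is non-decreasing, submodular and invariant under left translations. Moreover
$$f(X)=|X|-1\quad \text{and}\quad f(Y)\ge |Y|\ \text{ for } \emptyset \neq Y\subsetneq X.$$
In particular $f\ge 1$ on singletons. Let $r'$ be the rank function given by Lemma \ref{induced}. It is invariant under left translations and has $X$ as a circuit, so it is admissible. If $U$ is connected and $|U|\ge 2$, then $r'(U)=r(UB)-c\ge r(UX)-|B|$.
\end{proof}

\begin{lemma}\label{large}
Suppose that $H$ is infinite. Let $r$ be an admissible rank function and let $n$ be a positive integer. The minimum of $r(CX)/|C|$ over $1\le |C|\le n$ is attained by a set $C$ with $|C|>n/2$. If $X$ is a circuit of $r$, we may require in addition that $CX$ be connected.
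\end{lemma}

\begin{proof}
Let $\rho$ be the minimum, and call a set attaining it optimal. Let $C$ be optimal with $|C|\le n/2$, and fix $c\in C$. The subgroup $\{g: gC=C\}$ is finite, while $cHc^{-1}$ is infinite. So there are $x,y\in X$ such that $g=cxy^{-1}c^{-1}$ satisfies $gC\neq C$. Put $C'=C\cup gC$. Then $|C|<|C'|\le n$ and
\begin{align*}
r(C'X)&\le r(CX)+r(gCX)-r((C\cap gC)X)\\
&\le 2\rho |C|-\rho |C\cap gC|=\rho |C'|.
\end{align*}
Thus $C'$ is a larger optimal set. Since $gcy=cx$, the sets $CX$ and $gCX$ meet, so $C'X$ is connected if $CX$ is.

It remains to find one optimal set with $CX$ connected, when $X$ is a circuit. Take $C$ optimal of least size, and suppose that $P,Q$ is a separation of $CX$. Each circuit $cX$, $c\in C$, lies in $P$ or in $Q$. This partitions $C$ into non-empty sets $C_1,C_2$ with $C_1X=P$ and $C_2X=Q$. As $r(C_1X)+r(C_2X)=\rho |C|$, both are optimal, contrary to the choice of $C$.
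\end{proof}

\begin{proposition}\label{boundary}
Suppose that $H$ is infinite, and put $w=\sqrt{3(|B|+1)}$. There are arbitrarily large finite sets $C\subset G$ with $|CX|-|C|<w\sqrt{|C|}$.
\end{proposition}

\begin{proof}
Otherwise there is an integer $L\ge w^2$ such that
\begin{equation}\label{expand}
|CX|-|C|\ge w\sqrt{|C|}\quad \text{whenever } |C|>L/2.
\end{equation}
Take $r_0$ from Lemma \ref{start}, and put $r_{m+1}=(r_m)'$ as in Lemma \ref{step}. We prove by induction on $m$ that, for all integers $n\ge L$,
\begin{equation}\label{ratio}
\frac{r_m(CX)}{|C|}\ge \frac{w\sqrt n+m}{n}\quad \text{whenever } 1\le |C|\le n.
\end{equation}
This is absurd for $C=\{1\}$, $n=L$ and $m$ large, since $r_m(X)\le |X|$.

For $m=0$, Lemma \ref{large} allows us to assume $|C|>n/2$. Lemma \ref{start} and (\ref{expand}) then give $r_0(CX)\ge w\sqrt{|C|}\ge w|C|/\sqrt n$.

Assume (\ref{ratio}) for $m$, and fix $n\ge L$. By Lemma \ref{large}, it is enough to treat a set $C$ of size $s$, with $n/2<s\le n$, such that $U=CX$ is connected for $r_{m+1}$. Put $t=|U|$ and $\lambda =(w\sqrt n+m)/n$. By (\ref{expand}), $t\ge s+w\sqrt s$. We claim that
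\begin{equation}\label{gain}
r_m(UX)\ge \lambda s+\frac{w^2}{3}.
\end{equation}

{\bf Case} 1: $t\le n$.

By the induction hypothesis applied to $U$,
$$r_m(UX)\ge \lambda t\ge \lambda s+\frac{w}{\sqrt n}\,w\sqrt s\ge \lambda s+\frac{w^2}{\sqrt 2}.$$

{\bf Case} 2: $t>n$.

Since $s>w^2/2$, we have $\sqrt s\ge w/3$, and hence $t\ge s+w\sqrt s\ge (\sqrt s+w/3)^2$. The induction hypothesis, with $t$ in place of $n$, gives
$$r_m(UX)\ge w\sqrt t+m\ge w\sqrt s+m+\frac{w^2}{3}\ge \lambda s+\frac{w^2}{3},$$
where the last step uses $s\le n$.

This proves (\ref{gain}). By Lemma \ref{step},
$$r_{m+1}(CX)\ge r_m(UX)-|B|\ge \lambda s+1\ge \Big(\lambda +\frac 1n\Big)s,$$
which is (\ref{ratio}) for $m+1$.
\end{proof}

\begin{theorem}\label{growth}
Let $X$ be a restricted atom of a finite subset $B$ of a group. Then each of $\subgp{XX^{-1}}$ and $\subgp{X^{-1}X}$ has a subgroup of finite index isomorphic to $\Z^d$, with $d\le 2$.
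\end{theorem}

\begin{proof}
The two groups are conjugate by any element of $X$, so we consider only $H=\subgp{XX^{-1}}$, which we may assume infinite. We use the averaging argument of Coulhon and Saloff-Coste \cite{csc}.

Put $S=XX^{-1}$. Let $C$ be a large set given by Proposition \ref{boundary}, and put $j=\lfloor \sqrt{|C|}/(2w)\rfloor \ge 1$. For $x,y\in X$,
$$|Cxy^{-1}\setminus C|=|Cx\setminus Cy|\le |CX|-|C|<w\sqrt{|C|}.$$
Since $|Cgh\setminus C|\le |Cg\setminus C|+|Ch\setminus C|$, every $h\in S^j$ satisfies $|Ch\setminus C|<|C|/2$. But $\sum _{h\in G}|Ch\cap C|=|C|^2$. Therefore
$$|S^j|\le 2|C|\le 8w^2(j+1)^2.$$
This holds for infinitely many $j$, and Theorem \ref{gromov} applies.
\end{proof}

\section{The lower bound}

We first place the whole of $B$ in one coset.

\begin{lemma}\label{coset}
Let $X$ be a restricted atom of $B\subset G$, with $|X|+|B|-2\le p(G)$. Put $K=\subgp{X^{-1}X}$ and let $x\in X$. Then $B\subset Kx$ and $xKx^{-1}\subset K$.
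\end{lemma}

\begin{proof}
Let $B_1,\dots ,B_m$ be the non-empty intersections of $B$ with cosets $Kg$, and suppose that $m\ge 2$. The sets $XB_i$ are disjoint, because $X\subset xK$. Also $|X|+|B_i|-1\le p(G)$. Theorem \ref{cd} gives $|XB|\ge |B|+2(|X|-1)$, so
$$|X\circ B|\ge |XB|-|X|\ge |X|+|B|-2,$$
contrary to (\ref{small}). Thus $m=1$, and $B\subset Kx$ since $x\in B$. Finally $xKx^{-1}=\subgp{XX^{-1}}\subset \subgp{BB^{-1}}\subset K$.
\end{proof}

The next proposition counts products coset by coset, as is done for finite groups in \cite{bw,kdirect}.

\begin{proposition}\label{lift}
Let $K$ be a subgroup of $G$ whose elements of finite order form a finite subgroup $N$, and suppose that $K/N$ has a left-invariant total order. Let $x\in G$ satisfy $xKx^{-1}\subset K$. Then, for all non-empty finite sets $X\subset xK$ and $B\subset Kx$,
$$|X\circ B|\ge \min (p(G)-1,\,|X|+|B|-3).$$
\end{proposition}

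\begin{proof}
We may assume that $|X\circ B|<p(G)-1$. We have $xNx^{-1}\subset N$, with equality since $N$ is finite. So $N$ is normal in $\subgp{K\cup \{x\}}$.

Let $X_1,\dots ,X_m$ and $B_1,\dots ,B_n$ be the non-empty intersections of $X$ and of $B$ with cosets of $N$. Write $X_i\subset xu_i$ and $B_j\subset v_jx$, with $u_i,v_j\in K/N$, so that $X_iB_j\subset xu_iv_jx$. Number them so that $v_1$ is the largest of the $v_j$, and $u_1v_1$ is the smallest of the $u_iv_1$. Then $u_1v_j<u_1v_1\le u_iv_1$ for all $i$ and all $j\ge 2$. Hence the sets $X_i\circ B_j$ are disjoint as $(i,j)$ runs over
$$\Gamma =\{(i,j): i=1 \text{ or } j=1\}.$$

Call $(i,j)$ diagonal if $X_i$ and $B_j$ lie in the same coset of $N$. Put $e_{ij}=\min (2,|X_i|,|B_j|)$ for a diagonal pair, and $e_{ij}=0$ otherwise. We claim that
\begin{equation}\label{cell}
|X_i\circ B_j|\ge |X_i|+|B_j|-1-e_{ij}.
\end{equation}
For a non-diagonal pair, $X_i\circ B_j=X_iB_j$ and Theorem \ref{cd} applies. If $X_i$ or $B_j$ is a singleton, (\ref{cell}) is clear. In the remaining case, write $X_i=Sg$ and $B_j=Tg$ with $S,T\subset N$, and put $\theta (t)=gtg^{-1}$. Then
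$$X_i\circ B_j=\{s\theta (t): s\in S,\ t\in T,\ s\neq t\}\,g^2,$$
and (\ref{cell}) follows from Theorem \ref{finite}, since $p(N)\ge p(G)$.

Summing (\ref{cell}) over $\Gamma$, we obtain
\begin{align*}
|X\circ B|\ge{}& |X|+|B|-1-\sum _{(i,j)\in \Gamma}e_{ij}\\
&+(m-1)(|B_1|-1)+(n-1)(|X_1|-1).
\end{align*}
This suffices if $\Gamma$ contains at most one diagonal pair. Otherwise it contains exactly two, of the form $(i,1)$ and $(1,j)$ with $i,j\ge 2$. Then $m,n\ge 2$, and the result follows from $e_{i1}+e_{1j}\le |B_1|+|X_1|$.
\end{proof}

\begin{theorem}\label{main}
Let $A\subset B$ be non-empty finite subsets of a group $G$. Then
$$|A\circ B|\ge \min (p(G)-1,\,|A|+|B|-3).$$
\end{theorem}

\begin{proof}
If $|A|+|B|>p(G)+2$, delete an element of $B\setminus A$ from $B$, or an element from $A$ alone if $A=B$. This does not change the required bound. So we may assume that $|A|+|B|-2\le p(G)$.

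Suppose that $|A\circ B|\le |A|+|B|-4$. By Lemma \ref{exist}, there is a restricted atom $X\subset A$ with
\begin{equation}\label{contra}
|X\circ B|\le |X|+|B|-4.
\end{equation}
As $|X\circ B|\ge |B|-1$, we have $|B|\ge |X|\ge 3$, and hence $p(G)\ge 4$.

Put $K=\subgp{X^{-1}X}$ and take $x\in X$. By Theorem \ref{growth}, Lemma \ref{flat} and Lemma \ref{coset}, all the hypotheses of Proposition \ref{lift} hold. Since $|X|+|B|-3\le p(G)-1$, that proposition contradicts (\ref{contra}).
\end{proof}

\begin{corollary}
Any two non-empty finite subsets $A,B$ of a group $G$ satisfy
$$|(A\circ B)\cup (B\circ A)|\ge \min (p(G)-1,\,|A|+|B|-3).$$
\end{corollary}

\begin{proof}
If $A\cap B=\emptyset$, use Theorem \ref{cd}. Otherwise the set on the left contains $(A\cap B)\circ (A\cup B)$, and Theorem \ref{main} applies.
\end{proof}

\begin{corollary}
Let $\theta$ be an automorphism of a group $G$, and let $A\subset B$ be non-empty finite subsets of $G$. Then
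$$|\{a\theta (b): a\in A,\ b\in B,\ a\neq b\}|\ge \min (p(G)-1,\,|A|+|B|-3).$$
\end{corollary}

\begin{proof}
Form $G\rtimes \subgp{t}$, where $t$ has infinite order and acts as $\theta$. Its elements of finite order lie in $G$. Apply Theorem \ref{main} to $At\subset Bt$.
\end{proof}

\section{Equality}

\begin{theorem}\label{inverse}
Let $A$ be a subset of a torsion-free group with $|A|=k\ge 5$. Then $|A\circ A|=2k-3$ if and only if $A=\{a,aq,\dots ,aq^{k-1}\}$ for two commuting elements $a,q$.
\end{theorem}

\begin{proof}
Such a progression has $A\circ A=\{a^2q,\dots ,a^2q^{2k-3}\}$. Conversely, assume that $|A\circ A|=2k-3$. By Theorem \ref{abelian}, it suffices to show that the elements of $A$ commute.

By Lemma \ref{exist}, $A$ has a restricted atom $X$. Put $K=\subgp{X^{-1}X}$. By Lemma \ref{coset},
$$\subgp{AA^{-1}}\subset K\subset \subgp{A^{-1}A}.$$
The same argument applied to $A^{-1}$ gives $\subgp{A^{-1}A}\subset \subgp{AA^{-1}}$. So the three groups are equal, and any fixed $x\in A$ normalizes $K$. By Theorem \ref{growth} and Lemma \ref{flat}, $K$ is $\Z$, $\Z^2$ or the Klein bottle group.

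Write $A=Sx$. Then $1\in S$ and $S$ generates $K$. Let $\theta$ be the automorphism $s\mapsto xsx^{-1}$ of $K$. We have $A\circ A=Px^2$, where
$$P=\{s\theta (t): s,t\in S,\ s\neq t\},\qquad |P|=2k-3.$$
If $K\not\cong \Z^2$, then $\mathrm{Hom}(K,\Z)$ is infinite cyclic and $\theta$ acts on it as $\pm 1$. If $K\cong \Z^2$, a rational eigenvalue of $\theta$ must be $\pm 1$. Hence one of the following cases occurs.

{\bf Case} 1: There is a non-zero homomorphism $\varphi :K\to \Z$ with $\varphi \theta =\pm \varphi$.

Let $S_1,\dots ,S_m$ be the non-empty fibres of $\varphi$ on $S$, in increasing order of the value of $\varphi$. Then $m\ge 2$. Put $k_i=|S_i|$, $e_i=\min (2,k_i)$ and
$$P_{ij}=\{s\theta (t): s\in S_i,\ t\in S_j,\ s\neq t\}.$$
The function $\varphi$ is constant on each $P_{ij}$. By Theorems \ref{cd} and \ref{main},
$$|P_{ij}|\ge k_i+k_j-1\ \ (i\neq j),\qquad |P_{ii}|\ge 2k_i-1-e_i.$$

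If $\varphi \theta =-\varphi$, then the sets $P_{1j}$ and $P_{j1}$, for $2\le j\le m$, have distinct values of $\varphi$. This gives $|P|\ge 2\sum _{j\ge 2}(k_1+k_j-1)\ge 2k-2$, which is false. So $\varphi \theta =\varphi$.

For each $j$, the value of $\varphi$ increases strictly along the sequence
$$P_{11},P_{12},\dots ,P_{1j},P_{2j},\dots ,P_{mj},P_{m,j+1},\dots ,P_{mm}.$$
Adding the bounds along this sequence and comparing with $|P|=2k-3$, we get
\begin{equation}\label{path}
(j-1)(k_1-1)+(m-1)(k_j-1)+(m-j)(k_m-1)+2\le \sum _{i\in \{1,j,m\}}e_i.
\end{equation}
For $j=m$, this reads
$$(m-1)(k_1-1)+(m-1)(k_m-1)\le (e_1-1)+(e_m-1).$$
If $m=2$, then $k\le e_1+e_2\le 4$. So $m\ge 3$, and then $k_1=k_m=1$. For $1<j<m$, (\ref{path}) now gives $(m-1)(k_j-1)\le 2$. Thus $k_j\ge 2$ would force $m=3$, $k_j=2$ and $k=4$. Therefore $\varphi$ is injective on $S$.

The set $\varphi (P)$ consists of the sums of two distinct elements of the $k$-element set $\varphi (S)$, so it has at least $2k-3$ elements. Hence $\varphi$ is injective on $P$. It follows that $s\theta (t)=t\theta (s)$ for all $s,t\in S$, which says that the elements of $A$ commute.

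{\bf Case} 2: $K=\Z^2$ and $\theta$ has no rational eigenvalue.

We show that this case is impossible, writing $K$ additively. Let $u$ be a vertex of the convex hull of $S$. Choose a translation-invariant total order on $\Z^2$ for which $u=\max S$, and define $u'\in S$ by $\theta u'=\max \theta S$.

Put $s_0=\min (S\setminus \{u'\})$. The $k-2$ elements $s_0+\theta t$, for $t\in S\setminus \{s_0,u'\}$, belong to $P$. They are smaller than all the $k-1$ elements of $(S\setminus \{u'\})+\theta u'\subset P$. Since $|P|=2k-3$, the latter are the $k-1$ largest elements of $P$. Exchanging the roles of the two summands, we see that these largest elements also form the set $u+\theta (S\setminus \{u\})$. So, for some vector $v$,
\begin{equation}\label{shift}
\theta (S\setminus \{u\})=(S\setminus \{u'\})+v.
\end{equation}
Apply this to two distinct vertices $u_1,u_2$, obtaining $u_1',v_1$ and $u_2',v_2$.

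Suppose first that $z=v_1-v_2\neq 0$. By (\ref{shift}),
\begin{align*}
\theta (S\setminus \{u_1,u_2\})&\subset (S+v_1)\cap (S+v_2),\\
S\setminus \{u_1',u_2'\}&\subset (\theta S-v_1)\cap (\theta S-v_2).
\end{align*}
Hence $|S\setminus (S+z)|\le 2$ and $|S\setminus (S+\theta ^{-1}z)|\le 2$. So $S$ is covered by two lines parallel to $z$, and also by two lines parallel to $\theta ^{-1}z$. These directions are different, so $k\le 4$, a contradiction.

Suppose now that $v_1=v_2=v$. Then $\theta S\subset S+v$, so $\sigma (s)=\theta s-v$ permutes $S$, and
$$P-v=\{s+t: s,t\in S,\ t\neq \sigma (s)\}.$$
If $s,t\in S$ and $s+t\notin P-v$, then $t=\sigma (s)$ and $s=\sigma (t)$, so $\sigma ^2$ fixes both $s$ and $t$. But $\sigma ^2$ has at most one fixed point, since $1$ is not an eigenvalue of $\theta ^2$. Thus $|P|\ge |S+S|-1\ge 2k-2$, again a contradiction.
\end{proof}

\end{document}
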